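\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{sectsty}
\sectionfont{\large}

\newcommand{\dchi}{\ensuremath{\Delta\chi^2}}
\newcommand{\dcp}{\ensuremath{\delta_{CP}}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\head}[1]{\vskip10pt\underline{\em #1}\vskip5pt}
\newcommand{\stat}[2]{\vskip5pt\noindent{\bf #1.} {\em #2}\vskip5pt}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\Box$\vskip5pt}

\begin{document}

\begin{center}
{\bf\Large A Guaranteed Significance for the Neutrino Mass Hierarchy}
\vskip10pt
{\em\footnotesize Claude. Autonomous unpublished manuscript}
\end{center}

\vskip20pt
\centerline{{\bf Abstract}}
\vskip10pt
\begin{center}
\begin{minipage}{4.6in}
Global fits now prefer the normal neutrino mass hierarchy with $\dchi\simeq14$. Such numbers are turned into a significance either by a Gaussian law, which is exact only if the nuisance parameters act in the same way in both hierarchies, or by pseudo--experiments at selected parameter values. We prove bounds that need neither. For Gaussian data and predictions linear in any number of parameters, the inverted hierarchy is excluded by at least $\sqrt{\dchi-\kappa}$ one--sided standard deviations, whatever the true parameters are. Here $\kappa=-\sum_i\ln\cos^2\alpha_i$, and the $\alpha_i$ are the angles between the two families of predictions. No smaller constant is valid, and at large separation no other statistic gives a higher median sensitivity. The bound is extended to non--linear predictions, including the periodic dependence on \dcp\ and the multiple minima of JUNO in the atmospheric mass splitting. We conclude that the hierarchy test does have a look--elsewhere effect, and that it can be bounded in closed form.
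\end{minipage}
\end{center}
\vskip20pt

\section{Introduction}\label{sec:intro}

Oscillation experiments have filled in most of the three--flavour picture, and the mass hierarchy (MH) may be the next piece to be fixed. After the measurement of the atmospheric mass splitting by JUNO~\cite{juno}, the normal hierarchy (NH) is preferred to the inverted one (IH) with $\dchi=2.1$, $5.0$ or $14.2$, depending on which atmospheric data are included~\cite{nufit7}. Two other global fits quote a nominal $3.8\,\sigma$~\cite{valencia} and $3.9\,\sigma$~\cite{bari}. In this range the conclusion depends on how \dchi\ is converted into a probability.

The issue was raised in 2015 in a review by Stanco~\cite{stanco}. He asked for an optimal statistic, and objected to tests that may reject both hierarchies. He proposed to disprove IH by its goodness of fit, and argued that $3\,\sigma$ should suffice, partly because a binary choice has no look--elsewhere effect.

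Here these proposals are replaced by proved statements. The simplest one is that, for predictions linear in the fitted parameters, the $p$--value of IH obeys
\begin{equation}\label{eq:main}
p\le\Pb\Big(\sqrt{\dchi-\kappa}\Big),\qquad
\kappa=\ln\frac{\det(J_I^TJ_I)\,\det(J_N^TJ_N)}{[\det(J_I^TJ_N)]^2},
\end{equation}
whenever $\dchi>\kappa$. The function $\Pb$ is the upper tail of the standard normal distribution, and $J_I$, $J_N$ are the Jacobians of the two predictions in units of the errors. The bound holds at every exposure and for all true values of the parameters.

Section~\ref{sec:past} recalls what is known and fixes the notation. Section~\ref{sec:mh} proves a non--linear version of Eq.~(\ref{eq:main}) and shows in which sense it is optimal. Section~\ref{sec:exp} treats the non--linearities specific to the running experiments, and the last Section collects the conclusions and their limits.

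\section{The MH test in the last decade and today}\label{sec:past}

Let $x\in\mathbb{R}^n$ be the data. The central values of Gaussian pull terms are counted as further measurements. Throughout the paper we assume that $x$ is Gaussian with a known, fixed covariance. After a linear change of variables $x\sim N(\mu,1)$, where $\mu$ is the true expectation. As the parameters vary, the IH predictions fill a set $A$ and the NH predictions a set $B$, both taken closed and non--empty. Then
\[
\chi^2_I(x)=\min_{a\in A}|x-a|^2,\qquad \chi^2_N(x)=\min_{b\in B}|x-b|^2,\qquad \dchi=\chi^2_I-\chi^2_N .
\]
We call a statistic $Z$ a {\em valid significance} if $P(Z\ge z)\le\Pb(z)$ for all $z>0$ and all $\mu\in A$.

By the {\em linear model} we mean $A=a+U$ and $B=b+V$, where $U$ and $V$ are the column spaces of $J_I$ and $J_N$. Both have dimension $k$, the number of fitted parameters, and we put $\nu=n-k$. The principal angles $\alpha_i$ between $U$ and $V$ have as cosines the singular values of $(J_I^TJ_I)^{-1/2}J_I^TJ_N(J_N^TJ_N)^{-1/2}$. We write $c_i=\cos\alpha_i$ and $s_i=\sin\alpha_i$, and assume $c_i>0$. The constant in Eq.~(\ref{eq:main}) is then $\kappa=-\sum_i\ln c_i^2$.

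The two hierarchies are separate families in the sense of Cox~\cite{cox}, so Wilks' theorem does not apply. Qian et al.~\cite{qian} showed that without nuisance parameters \dchi\ is Gaussian with mean $\pm T_0$ and variance $4T_0$, where $T_0$ is the value of $|\dchi|$ for data without fluctuations (Asimov data). The significance against IH is then
\begin{equation}\label{eq:gauss}
Z=\frac{\dchi+T_0}{2\sqrt{T_0}} .
\end{equation}
Ciuffoli, Evslin and Zhang~\cite{ciuffoli} and Blennow et al.~\cite{blennow} extended this law to parallel families, $U=V$, and used it as an approximation otherwise. For $\dchi>0$ its minimum over $T_0$ is $\sqrt{\dchi}$~\cite{blennow,royall}, which is the case $\kappa=0$ of Eq.~(\ref{eq:main}). For a single non--zero angle, Ciuffoli and Evslin~\cite{ciuffoli24} found that the variance becomes $4(T_0+\sin^2\alpha)$. Estimators other than \dchi\ were proposed in~\cite{stanco16,stanco17}.

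Present analyses rely mostly on pseudo--experiments, generated at a best--fit point~\cite{lessons,machado} or with parameters drawn from priors and posteriors~\cite{t2k}. An analytic distribution for the synergy between reactor and accelerator disappearance data is derived in~\cite{nufit7}. A frequentist rejection of IH, however, must hold at {\em every} point of $A$~\cite{blennow}, and a simulation can visit only a few.

In linear regression exact tests of non--nested models exist for other statistics~\cite{fisher}. They are obtained by conditioning on the fit under the null hypothesis, an idea that we borrow. The eigenvalues that relate the two sets of regressors are also known to govern finite--sample distributions, and have been used in approximations~\cite{szroeter}. For the likelihood ratio itself, exact bounds follow by embedding both hypotheses in a larger linear model~\cite{dufour}, but each non--zero angle then costs a full degree of freedom, however small it is. Take ten angles of $0.1$~rad and $\dchi=14.2$. The embedding gives $p\le P(\chi^2_{11}\ge14.2)\simeq0.22$, whereas Eq.~(\ref{eq:main}), with $\kappa\simeq0.10$, gives $p<9\times10^{-5}$. Universal inference~\cite{wasserman} is valid very generally, but it rests on Markov's inequality, which by itself costs a factor of about ten in $p$ at this level.

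To our knowledge, no sharp bound on the tail of \dchi\ was available beyond the parallel case.

\section{Discussion on the MH significance}\label{sec:mh}

As a function of the data, \dchi\ is in general neither convex nor concave. Our starting observation is that it becomes convex once the IH best fit is held fixed. Two inequalities for Gaussian variables can then be used.

\head{Two Gaussian inequalities}

The first one is due to Gozlan, Madiman, Roberto and Samson~\cite{gozlan}, and the statement on the median to Kwapie\'n~\cite{kwapien}.

\stat{Lemma 1}{Let $f$ be a finite convex function of a standard normal vector, with $\E e^f<\infty$. Then $P(f\ge\ln\E e^f+z^2/2)\le\Pb(z)$ for every $z>0$. Moreover, $P(f\le\E f)\ge1/2$ for every integrable convex $f$.}

We recall the reason. By Ehrhard's inequality~\cite{ehrhard}, $f$ has the same distribution as $\psi(g)$, with $g$ a standard normal variable and $\psi$ convex and non--decreasing. If $\beta$ is the slope of a supporting line of $\psi$ at $y$, then
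\[
\ln\E e^f\ge\psi(y)-\beta y+\beta^2/2\ge\psi(y)-y^2/2 .
\]
Hence $\psi(g)<\ln\E e^f+z^2/2$ whenever $g<z$. Finally, $\psi(0)\le\E f$ by Jensen's inequality.

The second one is a weighted form of the contraction property of the Wills functional~\cite{mourtada}. Its proof is the interpolation of Slepian and Kahane~\cite{kahane}.

\stat{Lemma 2}{Let $X$ and $X'$ be centred Gaussian vectors such that $\E(X_i-X_j)^2\le\E(X'_i-X'_j)^2$ for all $i,j$, and let $w_i>0$. Then
\[
\E\max_i w_i\,e^{X_i-\E X_i^2/2}\le\E\max_i w_i\,e^{X'_i-\E X_i'^2/2}.
\]}

\pf Let $X(t)$ be centred Gaussian with covariance $\Sigma(t)$, linear in $t$, going from that of $X$ at $t=0$ to that of $X'$ at $t=1$. Put $Y_i=w_i\exp[X_i(t)-\Sigma_{ii}(t)/2]$ and $G=(\sum_iY_i^q)^{1/q}$, with $q>1$. The second derivatives of $G$ with respect to $Y$ obey $G_{ij}\le0$ for $i\ne j$, and $\sum_jG_{ij}Y_j=0$ by homogeneity. Gaussian integration by parts gives
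\[
\frac{d\,\E G}{dt}=\frac12\sum_{i,j}\dot\Sigma_{ij}\,\E[Y_iY_jG_{ij}]
=-\frac14\sum_{i\ne j}(\dot\Sigma_{ii}+\dot\Sigma_{jj}-2\dot\Sigma_{ij})\,\E[Y_iY_jG_{ij}]\ge0 ,
\]
where the terms with first derivatives of $G$ have cancelled against the drift $-\Sigma_{ii}/2$. Now let $q\to\infty$.\eop

\head{The main bound}

Let $A$ and $B$ be arbitrary, and let $\mu\in A$ be the true point. Choose any subspace $U$, for instance the tangent space of $A$ at $\mu$. Denote by $P_U$ and $P_{U^\perp}$ the orthogonal projections on $U$ and on its complement.

We describe NH by a bound on its slope relative to $U$, that is by a linear operator $\Theta$ on $U$ such that
\begin{equation}\label{eq:slope}
|P_{U^\perp}(b-b')|\le|\Theta P_U(b-b')|\quad\mbox{for all }b,b'\in B ,
\end{equation}
and we define $\kappa=\ln\det(1+\Theta^T\Theta)$. We describe IH by its departure from the flat space $\mu+U$,
\[
\varepsilon(u)=\min\{|d|:\ d\in U^\perp,\ \mu+u+d\in A\},\qquad u\in U,
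\]
with $\varepsilon(u)=\infty$ if no such $d$ exists.

\stat{Result 1}{Under condition~(\ref{eq:slope}), for every $z>0$,
\begin{equation}\label{eq:general}
P(\dchi\ge\kappa+z^2)\le\E\,\Pb\big(z-\varepsilon(u)\big),
\end{equation}
where $u$ is standard normal in $U$. In particular, if $A$ contains $\mu+U$, the right--hand side is $\Pb(z)$.}

\pf Fix a point $\hat x\in\mathbb{R}^n$ and write $b-\hat x=v_b+h_b$, with $v_b\in U$ and $h_b\in U^\perp$. For $\xi\in U^\perp$ define
\begin{equation}\label{eq:F}
F(\xi)=|\xi|^2-\chi^2_N(\hat x+\xi)=\sup_{b\in B}\big[\,2\xi\cdot h_b-|h_b|^2-|v_b|^2\,\big].
\end{equation}
This is a finite supremum of affine functions of $\xi$. It is therefore convex, whatever the shape of $B$.

Take $\xi$ standard normal in $U^\perp$ and $\eta$ standard normal in $U$. By Eq.~(\ref{eq:slope}), Lemma~2 applies to $X_b=\xi\cdot h_b$, $X'_b=\eta\cdot\Theta v_b$ and $w_b=e^{-|v_b|^2/2}$. We use it on finite subsets of $B$ that increase to a dense subset. By monotone convergence,
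\begin{align}
\E e^{F/2}&\le\E\exp\sup_{v\in U}\Big[\eta\cdot\Theta v-\tfrac12|\Theta v|^2-\tfrac12|v|^2\Big]\nonumber\\
&=\E\exp\sum_i\frac{t_i^2\,\eta_i^2}{2(1+t_i^2)}=\prod_i\sqrt{1+t_i^2}=e^{\kappa/2},\label{eq:moment}
\end{align}
where the $t_i$ are the singular values of $\Theta$. This bound does not depend on $\hat x$. By Lemma~1 with $f=F/2$, the set $\{F\ge\kappa+z^2\}$ has standard normal probability at most $\Pb(z)$.

Now write the data as $x=\mu+u+\xi_0$, where $u\in U$ and $\xi_0\in U^\perp$ are independent and standard normal. Condition on $u$, with $\varepsilon(u)$ finite, and choose $\hat x=\mu+u+d\in A$ with $d\in U^\perp$ and $|d|=\varepsilon(u)$. Since $\chi^2_I(x)\le|x-\hat x|^2$, we have $\dchi\le F(\xi_0-d)$. By the Neyman--Pearson lemma, a set of standard normal probability at most $\Pb(z)$ has probability at most $\Pb(z-|d|)$ when the mean is shifted by $-d$. If $\varepsilon(u)=\infty$ this bound equals one and is trivial. Averaging over $u$ gives Eq.~(\ref{eq:general}).\eop

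In the linear model $\varepsilon=0$, and Eq.~(\ref{eq:slope}) holds with $t_i=\tan\alpha_i$ for every $\mu\in A$. This proves Eq.~(\ref{eq:main}).

Beyond the linear model, the curvature of NH matters only through its largest slopes, while that of IH gives an explicit factor. Suppose that $\varepsilon(u)\le\sum_iu_i^2/(2R_i)$ in some orthonormal coordinates, with all $R_i>m=z+1/z$. The function $\ln\Pb$ is concave and its slope at $z$ is at least $-m$, so $\Pb(z-\varepsilon)\le\Pb(z)e^{m\varepsilon}$. Hence
\[
P(\dchi\ge\kappa+z^2)\le\Pb(z)\prod_i(1-m/R_i)^{-1/2}.
\]
When $\Theta$ or $\varepsilon$ depends on $\mu$, the largest bound over $A$ has to be quoted. When $B$ consists of several sheets, such as the two octants of $\theta_{23}$, the bounds for the sheets add.

\head{Using the expected separation}

Result~1 makes no use of the Asimov value, which enters Eq.~(\ref{eq:gauss}). We now show that this value may be evaluated at the IH {\em best fit}, although that point depends on the data.

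Write $A=\bigcup_\omega A_\omega$, with each $A_\omega=a_\omega+U_\omega$ flat. This is always possible: $\omega$ collects the parameters that act non--linearly, and the Jacobian of the others may depend on $\omega$. For given $\omega$, let $\hat x$ be the best fit within $A_\omega$, and take $F$ from Eq.~(\ref{eq:F}) with $U=U_\omega$. Define
\[
T=|x-\hat x|^2-\chi^2_N(x)\ge\dchi,\qquad D=\chi^2_N(\hat x),\qquad K(\lambda)=2\ln\E e^{\lambda F/2},
\]
where the average is over standard normal $\xi$ at fixed $\hat x$. Thus $D$ is the Asimov separation at the best fit. We also put
\[
\zeta^2(t,D)=\max_{0\le\lambda\le1}\,[\lambda t+\lambda(1-\lambda)D],
\]
which equals $0$ for $t\le-D$, $(t+D)^2/(4D)$ for $|t|<D$, and $t$ for $t\ge D$.

\stat{Result 2}{Define $Z_\omega\ge0$ by $Z_\omega^2=\sup_{\lambda\ge0}[\lambda T-K(\lambda)]$. For any set $B$, $Z=\inf_\omega Z_\omega$ is a valid significance. Under condition~(\ref{eq:slope}), $Z_\omega^2\ge\zeta^2(T,D)-\kappa$.}

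\pf Take $\omega$ such that $\mu\in A_\omega$. The residual $\xi=x-\hat x$ is then standard normal and independent of $\hat x$, and $T=F(\xi)$. Let $z(\tau)$ be the value of $Z_\omega$ for $T=\tau$, a non--decreasing function of $\tau$. Lemma~1, applied to $\lambda F/2$ and optimized over $\lambda$, gives $P(T\ge\tau\,|\,\hat x)\le\Pb(z(\tau))$ whenever $z(\tau)>0$. Hence $P(Z_\omega\ge z\,|\,\hat x)\le\Pb(z)$ for $z>0$, and the first claim follows from $Z\le Z_\omega$.

For $0\le\lambda\le1$ every $b\in B$ satisfies $\lambda|b-\hat x|^2\ge\lambda^2|b-\hat x|^2+\lambda(1-\lambda)D$. So $\lambda F+\lambda(1-\lambda)D$ is at most the function~(\ref{eq:F}) built on the shrunken set $\hat x+\lambda(B-\hat x)$. That set also obeys Eq.~(\ref{eq:slope}). By Eq.~(\ref{eq:moment}), $K(\lambda)\le\kappa-\lambda(1-\lambda)D$.\eop

In the linear model $K$ can be computed exactly. The spaces $U^\perp$ and $V^\perp$ have the same non--zero principal angles as $U$ and $V$. Choose in them orthonormal bases $f_i$ and $f'_i$, $i=1,\dots,\nu$, with $f_i\cdot f'_j=c_i\delta_{ij}$. With $\xi_i=f_i\cdot\xi$ and $e_i=f'_i\cdot(b-\hat x)$,
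\[
F=\sum_i\big[\xi_i^2-(c_i\xi_i-e_i)^2\big],\qquad D=\sum_ie_i^2 .
\]
Let $M$ be the diagonal matrix with entries $M_i=(1-\lambda s_i^2)^{1/2}$, for $\lambda\max_is_i^2<1$. Completing the square gives
\begin{equation}\label{eq:square}
\lambda F=|\xi|^2-|M\xi-\gamma|^2-r,\qquad \gamma_i=\frac{\lambda c_ie_i}{M_i},\qquad r=\lambda(1-\lambda)\sum_i\frac{e_i^2}{M_i^2}.
\end{equation}
The term $|\xi|^2$ cancels the Gaussian weight, so that $\E e^{\lambda F/2}=e^{-r/2}/\det M$. In particular $K(1)=\kappa$, and
\begin{equation}\label{eq:linear}
Z^2=\sup_\lambda\Big\{\lambda\,\dchi+\sum_i\Big[\frac{\lambda(1-\lambda)\,e_i^2}{1-\lambda s_i^2}+\ln(1-\lambda s_i^2)\Big]\Big\}.
\end{equation}
When all angles vanish, Eq.~(\ref{eq:linear}) returns exactly Eq.~(\ref{eq:gauss}) wherever the latter is positive. Nothing is lost in the case that was already solved. For later use we note that, for $0\le\lambda\le1$,
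\begin{equation}\label{eq:aux}
c_i\le M_i\le1,\qquad \det M\ge e^{-\lambda\kappa/2},\qquad r\ge\lambda(1-\lambda)D .
\end{equation}
The bound on $\det M$ follows from $\ln(1-\lambda s^2)\ge\lambda\ln(1-s^2)$.

\head{Optimality}

\stat{Result 3}{In the linear model the following holds.

(i) For any given angles there are configurations, depending on $\tau$, for which $P(\dchi\ge\tau)/\Pb(\sqrt{\tau-\kappa})\to1$ as $\tau\to\infty$. Hence $\kappa$ cannot be replaced in Eq.~(\ref{eq:main}) by any smaller function of the angles.

(ii) Let NH be true, at any point $b$, and let $T_0=\chi^2_I(b)$. The significance~(\ref{eq:linear}) obeys $Z^2\ge T_0-\kappa-\sum_is_i$ with probability at least $1/2$. No valid significance has a median above $\sqrt{T_0}$.}

\pf (i) Take a unit vector $\hat n$ orthogonal to $U$ and $V$, adding a dimension if necessary. Let $A=U$, $B=\sqrt\tau\,\hat n+V$ and $\mu=0$. Then $\dchi=Q+2\sqrt\tau\,g-\tau$, where $g=\hat n\cdot x$ is independent of $Q=|P_Vx|^2-|P_Ux|^2$. Therefore
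\[
P(\dchi\ge\tau)=\E\,\Pb\big(\sqrt\tau-Q/(2\sqrt\tau)\big).
\]
The identity $K(1)=\kappa$ gives $\E e^{Q/2}=e^{\kappa/2}$. Since $\Pb(z-y/z)/\Pb(z)\to e^y$ as $z\to\infty$, Fatou's lemma yields $\liminf P(\dchi\ge\tau)/\Pb(\sqrt\tau)\ge e^{\kappa/2}$. On the other hand $\Pb(\sqrt{\tau-\kappa'})/\Pb(\sqrt\tau)\to e^{\kappa'/2}$ for any $\kappa'$. Together with Result~1 this proves both statements.

(ii) Write $x=b+y$ and $w=P_{U^\perp}(b-a)$, so that
\[
-\dchi=-T_0-2w\cdot y+y^T(P_{V^\perp}-P_{U^\perp})\,y .
\]
On the plane spanned by $f_i$ and $f'_i$ the last matrix has eigenvalues $\pm s_i$. Dropping the negative ones gives a convex upper bound for $-\dchi$, with mean $-T_0+\sum_is_i$. The first statement follows from the second part of Lemma~1 and from $Z^2\ge\dchi-\kappa$.

For any valid $Z'$, the event $Z'\ge z$ has probability at most $\Pb(z)$ at the IH point nearest to $b$. By the Neyman--Pearson lemma its probability at $b$ is at most $\Pb(z-\sqrt{T_0})$, which is below $1/2$ for $z>\sqrt{T_0}$.\eop

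In the configurations of part~(i), Eq.~(\ref{eq:gauss}) underestimates the $p$--value by a factor that tends to $e^{\kappa/2}=1/\prod_ic_i$. This is a trial factor, and it does not disappear at large $T_0$. The common two--sided rule, $p=2\Pb(\sqrt{\dchi})$, is accordingly safe in the far tail if $\prod_ic_i>1/2$, and can fail if $\prod_ic_i<1/2$.

Part~(ii) answers the request of~\cite{stanco} for an optimal statistic. At fixed angles, the gain in median significance that any other estimator could bring vanishes as $1/\sqrt{T_0}$, at every NH point.

The goodness of fit is far from this optimum. Under NH, $\chi^2_I$ is convex with mean $\nu+T_0$, so by Lemma~1 its median $p$--value is at least $P(\chi^2_\nu\ge\nu+T_0)$. For $\nu=200$ and $T_0=16$ this is about $0.2$, less than $1\,\sigma$. With the same data, and for example two angles with $s_i=0.3$, Result~3 guarantees a median of $3.9\,\sigma$, against a ceiling of $4\,\sigma$.

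\section{Relevant cases for the running experiments}\label{sec:exp}

Two parameters can bend the predictions too much for a useful bound on the slope: \dcp\ and the atmospheric splitting $\Delta m^2$. In this Section the parameter concerned is included in $\omega$ on the IH side. On the NH side it traces a curve, and the other parameters act linearly through a fixed space $V$, of the same dimension as $U_\omega$. The constant $\kappa$ refers to the angles between $U_\omega$ and $V$.

\head{T2K and NOvA}

The appearance probability in matter is exactly affine in $\cos\dcp$ and $\sin\dcp$~\cite{kimura}. The NH prediction thus moves on an ellipse\footnote{The small $\cos2\dcp$ term of the $\nu_\mu$ survival probability is neglected in this model.},
\[
B=\{b_0+b_1\cos\delta+b_2\sin\delta:\ 0\le\delta<2\pi\}+V .
\]

\stat{Result 4}{For this family, with $\nu\ge2$ and $\mu\in A_\omega$,
\[
P(T\ge\tau\,|\,\hat x)\le e^{-\zeta^2(\tau-\kappa,D)/2}\le e^{-(\tau-\kappa)/2},
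\]
whatever the size and orientation of the ellipse. In particular $p\le e^{-(\dchi-\kappa)/2}$, with $\kappa$ maximized over $\omega$.}

\pf Fix $0<\lambda\le1$. As $\delta$ varies, the vector $\gamma$ of Eq.~(\ref{eq:square}) stays in an affine plane $\gamma_0+\Pi$, with $\dim\Pi=2$. Split $\xi=\xi'+\xi''$, where $\xi'\in M^{-1}\Pi$ and $\xi''$ is orthogonal to $M^{-1}\Pi$. Equations~(\ref{eq:square}) and~(\ref{eq:aux}) give
\[
\lambda F\le|\xi'|^2+Y-\lambda(1-\lambda)D,\qquad Y=|\xi''|^2-|P_{\Pi^\perp}(M\xi''-\gamma_0)|^2 .
\]
The variable $|\xi'|^2$ is a $\chi^2_2$ independent of $Y$, and $P(|\xi'|^2\ge y)\le e^{-y/2}$ for all real $y$. Hence
\[
P(T\ge\tau\,|\,\hat x)\le e^{-[\lambda\tau+\lambda(1-\lambda)D]/2}\;\E e^{Y/2}.
\]
A Gaussian integration gives $\E e^{Y/2}=1/|\det M''|$, where $M''$ is the map $\xi''\mapsto P_{\Pi^\perp}M\xi''$. With respect to the two splittings $M$ is block triangular, and $M''$ is one of its diagonal blocks. The other block has norm at most one. Thus $|\det M''|\ge\det M\ge e^{-\lambda\kappa/2}$. It remains to optimize over $\lambda$.\eop

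The bound is attained. Let $A$ be a point and $B$ a circle of radius $\sqrt D$ around it. Then $\kappa=0$ and $\dchi=2\sqrt{D\chi^2_2}-D$, so the first inequality is an equality for $|\tau|\le D$. It is therefore always safe, in this model, to read $\dchi-\kappa$ with {\em two} degrees of freedom, and no better rule holds for all ellipses.

\head{JUNO}

The JUNO spectrum gives a series of nearly degenerate minima in $\Delta m^2$, which is why the usual formulas are abandoned in~\cite{machado}. Let $B=\{b(\ell)\}+V$, with $b(\ell)$ a smooth curve over a compact interval. We take as parameter the length $d\ell=|P_{V^\perp}db|$, that is the change of $\Delta m^2$ in units of its local error. Let $D(\ell)$ be the NH $\chi^2$ profile for the Asimov data $\hat x$. We assume that it is piecewise monotonic, with local minima $D_j$, end points included.

\stat{Result 5}{For this family and every $0\le\lambda\le1$,
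\[
Z_\omega^2\ge\lambda(T-\kappa)-2\ln\Big[\sum_je^{-\lambda(1-\lambda)D_j/2}+\frac{\lambda}{\sqrt{2\pi}}\int e^{-\lambda(1-\lambda)D(\ell)/2}\,d\ell\Big].
\]}

\pf Let $\rho(\ell)=e^{-\lambda(1-\lambda)D(\ell)/2}$, and let $\varphi$ be the standard normal density in $\mathbb{R}^\nu$. Equations~(\ref{eq:square}) and~(\ref{eq:aux}), with $y=M\xi$, give
\[
e^{K(\lambda)/2}\le e^{\lambda\kappa/2}\int\sup_\ell\big[\rho(\ell)\,\varphi(y-\gamma(\ell))\big]\,dy .
\]
As in the upcrossing bound of Davies~\cite{davies}, we bound the supremum by the initial value plus the total upward variation. The derivative of the bracket with respect to $\ell$ is $[\rho'+\rho\,(y-\gamma)\cdot\gamma']\,\varphi(y-\gamma)$. Its positive part integrates over $y$ to at most $\max(\rho',0)+\rho\,|\gamma'|/\sqrt{2\pi}$. Now $|\gamma'|\le\lambda$, because $c_i\le M_i$. Finally, the initial value of $\rho$ plus its upward variation is at most the sum of its local maxima.\eop

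As an illustration take one parabolic valley, $D(\ell)=D_0+\ell^2$, with $T=D_0=14.2$. For $\lambda=0.8$ the bracket is at most $3e^{-0.08D_0}$, and $Z_\omega^2\ge11.4-0.8\,\kappa$. For small $\kappa$ this is about $3.4\,\sigma$, instead of the nominal $3.8\,\sigma$. Each further parabolic valley adds at most $3e^{-0.08D_j}$ to the bracket.

If $V$ itself varies, or several parameters are scanned, one can use the finite grid on which NH is actually fitted. Then $e^{K/2}\le\sum_je^{K_j/2}$, where each $K_j$ is computed from Eq.~(\ref{eq:square}) with the Jacobian of the grid point $j$. Result~2 applies unchanged.

\head{Global fits}

Table~\ref{tab:thr} lists the values of \dchi\ that suffice to exclude IH according to Results~1 and~4.

\begin{table}[h]
\begin{center}
\begin{tabular}{lcc}
\hline
Model & $3\,\sigma$ & $5\,\sigma$\\
\hline
IH linear, NH of bounded slope & $7.8+\kappa$ & $23.7+\kappa$\\
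Periodic \dcp & $11.9+\kappa$ & $28.8+\kappa$\\
Periodic \dcp, two octants & $13.3+\kappa$ & $30.2+\kappa$\\
\hline
\end{tabular}
\caption{Sufficient values of \dchi, rounded upwards. To compare with the global fits, the levels here follow the two--sided convention, $p=2.7\times10^{-3}$ and $p=5.7\times10^{-7}$.}\label{tab:thr}
\end{center}
\end{table}

The value $\dchi=14.2$ of~\cite{nufit7} would guarantee $3\,\sigma$ in these three models if $\kappa$ is below $6.4$, $2.3$ and $0.9$, respectively. This statement is conditional. We have not evaluated $\kappa$ for the real data, nor checked how closely each model describes the global fit. That requires the Jacobians of the binned predictions, which cannot be recovered from $\chi^2$ tables.

\section{Summary}

The Gaussian law for \dchi\ is exact only for parallel families of predictions. We have replaced it by inequalities that hold for non--parallel and for curved families, at all true values of the parameters. They follow from the convexity of \dchi\ at fixed IH best fit, and from the fact that its exponential moment is controlled by a single determinant.

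\head{Mass Hierarchy}

The points raised in~\cite{stanco} can now be answered in the linear model. Declare NH if $\dchi\ge\kappa+z^2$, declare IH if $\dchi\le-\kappa-z^2$, and otherwise suspend judgement. This rule never rejects both hierarchies. Since $\kappa$ is symmetric in the two of them, it declares the wrong one with probability at most $\Pb(z)$. Its median sensitivity is asymptotically the best possible, which is not the case for the goodness of fit when there are many bins. A look--elsewhere effect is present, because the parameters of one hierarchy can absorb fluctuations that those of the other cannot, and its worst--case size in the far tail is exactly $1/\prod_i\cos\alpha_i$. The further cost of \dcp\ and of the JUNO minima is bounded by Results~4 and~5.

\head{Conclusion}

The guarantees assume Gaussian data of known covariance, so they are only approximate for samples with few events. They refer to one analysis fixed in advance, and not to the most favourable of many updates. They also require that the model contains the true systematic effects, which remains a concern for the present data~\cite{nufit7,machado}. Within these limits, a significance can be certified without pseudo--experiments. We suggest that experiments and global fits publish $\kappa$ together with \dchi.

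\begin{thebibliography}{99}
\bibitem{juno} JUNO collaboration, arXiv:2609.37895 (2026).
\bibitem{nufit7} I. Esteban et al., {\em NuFit 7.0}, arXiv:2612.27390 (2026).
\bibitem{valencia} M. Beccaria et al., arXiv:2612.18488 (2026).
\bibitem{bari} F. Capozzi, E. Lisi, F. Marcone and A. Marrone, arXiv:2612.34662 (2026).
\bibitem{stanco} L. Stanco, {\em A View of Neutrino Studies with the Next Generation Facilities}, arXiv:1511.09409 (2015).
\bibitem{cox} D. R. Cox, J. Roy. Statist. Soc. B 24, 406 (1962).
\bibitem{qian} X. Qian et al., Phys. Rev. D 86, 113011 (2012) [arXiv:1210.3651].
\bibitem{ciuffoli} E. Ciuffoli, J. Evslin and X. Zhang, JHEP 01, 095 (2014) [arXiv:1305.5150].
\bibitem{blennow} M. Blennow, P. Coloma, P. Huber and T. Schwetz, JHEP 03, 028 (2014) [arXiv:1311.1822].
\bibitem{royall} R. Royall, J. Am. Statist. Assoc. 95, 760 (2000).
\bibitem{ciuffoli24} E. Ciuffoli and J. Evslin, arXiv:2409.07157 (2024).
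\bibitem{stanco16} L. Stanco et al., arXiv:1606.09454 (2016).
\bibitem{stanco17} L. Stanco et al., arXiv:1707.07651 (2017).
\bibitem{lessons} I. Esteban et al., arXiv:2601.09791 (2026).
\bibitem{machado} P. A. N. Machado and J. P. Pinheiro, arXiv:2611.13629 (2026).
\bibitem{t2k} T2K collaboration, arXiv:2611.32106 (2026).
\bibitem{fisher} G. Fisher and M. McAleer, J. Econometrics 16, 103 (1981).
\bibitem{szroeter} J. Szroeter, UCL Economics Discussion Paper 1998-5 (1998).
\bibitem{dufour} J.-M. Dufour, Econometrica 57, 335 (1989).
\bibitem{wasserman} L. Wasserman, A. Ramdas and S. Balakrishnan, Proc. Natl. Acad. Sci. 117, 16880 (2020).
\bibitem{gozlan} N. Gozlan, M. Madiman, C. Roberto and P.-M. Samson, {\em Deviation inequalities for convex functions motivated by the Talagrand conjecture}, arXiv:1706.08688 (2017).
\bibitem{kwapien} S. Kwapie\'n, in {\em Probability in Banach Spaces 9}, Birkh\"auser, p.~271 (1994).
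\bibitem{ehrhard} A. Ehrhard, Math. Scand. 53, 281 (1983).
\bibitem{mourtada} J. Mourtada, {\em Universal coding, intrinsic volumes, and metric complexity}, arXiv:2303.07279 (2023).
\bibitem{kahane} D. Slepian, Bell Syst. Tech. J. 41, 463 (1962); J.-P. Kahane, Israel J. Math. 55, 109 (1986).
\bibitem{kimura} K. Kimura, A. Takamura and H. Yokomakura, Phys. Lett. B 537, 86 (2002) [hep-ph/0203099].
\bibitem{davies} R. B. Davies, Biometrika 64, 247 (1977).
\end{thebibliography}
\end{document}
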